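\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{problem1}{Problem 1}
\newtheorem*{problem2}{Problem 2}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{corollary*}{Corollary}

\newcommand{\res}{\upharpoonright}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\h}{\mathrm{ht}}

\title{There Is No Universal $\aleph_2$-Aronszajn Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in \textsf{ZFC} that for every $\aleph_2$-Aronszajn tree $T$ there is an $\aleph_2$-Aronszajn tree which has no strictly increasing map into $T$. The same is true at $\la^{++}$ whenever $\la^{<\la}=\la$ or $2^\la=\la^+$. This gives negative answers at $\aleph_2$ to two questions of Ben-Neria, Kivim\"aki, Magidor, and V\"a\"an\"anen. The proof uses club guessing and a property of maps between trees which resembles the Key Property of Krueger and Stejskalov\'a.
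\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A \emph{weak embedding} of a tree $S$ into a tree $T$ is a strictly increasing map from $S$ to $T$. For trees without infinite branches, weak embeddability amounts to the comparison of ordinal ranks. For an uncountable cardinal $\ka$, trees without branches of length $\ka$ take over some of the work of ordinals, for example as clocks in Ehrenfeucht--Fra\"iss\'e games and in the boundedness theorems of generalized descriptive set theory (\cite{MV, TV}). A basic question about a class of such trees is whether it has a \emph{universal} member, that is, one into which every member weakly embeds.

The classical obstruction is due to Kurepa (\cite{Ku}). He showed that the tree $\sigma T$ of increasing sequences in $T$ never weakly embeds into $T$. It follows that if $\ka^{<\ka}=\ka$, then there is no universal \emph{wide $\ka$-Aronszajn tree}, by which we mean a tree of height and size $\ka$ with no chain of size $\ka$. The argument does not apply to $\ka$-Aronszajn trees in the usual, narrow sense, because the levels of $\sigma T$ are too large.

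Other negative results have come from additional axioms. Todor\v{c}evi\'c proved that $\textsf{MA}_{\omega_1}$ implies that there is no universal $\aleph_1$-Aronszajn tree (\cite{To}). Under the same axiom, D\v{z}amonja and Shelah proved that every wide $\aleph_1$-Aronszajn tree weakly embeds into a narrow one, and that there is no universal wide tree (\cite{DS}). If $V=L$ and $\ka$ is the successor of a regular cardinal, then no $\ka$-Aronszajn tree lies above all $\ka$-Suslin trees (see \cite{TV} and the introduction of \cite{BKMV}).

In the positive direction, Ben-Neria, Kivim\"aki, Magidor, and V\"a\"an\"anen started with a weakly compact cardinal and obtained a model with a wide $\aleph_2$-Aronszajn tree into which all others embed, even injectively (\cite{BKMV}). Their construction works at the successor of any regular uncountable cardinal. They ask whether narrow trees can be universal as well. For $\aleph_2$ they expect a positive answer, to be reached with ideas from Mitchell's model of the tree property.

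\begin{problem1}[{\cite[Section 7, Problem 2]{BKMV}}]
Is it consistent that there is a universal $\aleph_2$-Aronszajn tree?
\end{problem1}

They also leave open whether the universal wide tree in their theorem could be taken to be narrow, if one asks only for weak embeddings.

\begin{problem2}[{\cite[Section 1]{BKMV}}]
Can there be a $\ka$-Aronszajn tree into which every wide $\ka$-Aronszajn tree weakly embeds?
\end{problem2}

We show that the answer to Problem 1 is no, and so is the answer to Problem 2 for $\ka=\aleph_2$.

\begin{maintheorem*}
Let $\la$ be an infinite cardinal such that $\la^{<\la}=\la$ or $2^\la=\la^+$, and let $\ka=\la^{++}$. Then for every $\ka$-Aronszajn tree $T$ there is a $\ka$-Aronszajn tree which does not weakly embed into $T$.
\end{maintheorem*}

The hypothesis $\la^{<\la}=\la$ is always true of $\la=\aleph_0$.

\begin{corollary*}
There is no universal $\aleph_2$-Aronszajn tree. In particular, no $\aleph_2$-Aronszajn tree is universal under injective embeddings, and none lies above all wide $\aleph_2$-Aronszajn trees.
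\end{corollary*}

Under \textsf{GCH} the theorem covers every double successor cardinal. It does not cover $\aleph_1$, and we do not decide either problem for that cardinal. We do obtain two conditional results there. Moore's principle $\mho$ implies that there is no universal $\aleph_1$-Aronszajn tree. A $2$-free Suslin tree yields a wide $\aleph_1$-Aronszajn tree which does not weakly embed into any narrow one, in contrast with the theorem of D\v{z}amonja and Shelah.

Our argument has some resemblance to the analysis of maps on trees by Krueger and Stejskalov\'a (\cite{KS}). They track relations between nodes which persist from one level to another (\emph{consistency}), and they rule out fixed points and cycles among these relations (\emph{separation}). From this they derive their \emph{Key Property}: a configuration can be lifted to a higher level so that it misses any prescribed finite set. Freeness of the tree then lets them apply such lifts at levels chosen in advance. Their argument ends, like Silver's in \cite{Si}, by splitting repeatedly until a single level of a narrow tree has to contain too many nodes.

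We use their terms for loosely analogous steps, which involve no forcing. The nodes of our tree $S$ are paths which follow one node of $T$ for a while and then switch to another. If $f:S\to T$ is a weak embedding, then a path cannot follow its own image for long. This gives a Key Property: a path can be extended so that its image misses any prescribed small subset of a higher level. Club guessing supplies the levels at which this can be done. The remaining difficulty is that $S$ must be narrow and must be built before $f$ is known, so we cannot put a whole perfect set of paths into it. Lemma \ref{escape} shows that a small set of paths, chosen in advance, is enough.

Several ingredients have earlier sources. The proof of Lemma \ref{club} is a form of Kurepa's argument about $\sigma T$. Lemma \ref{onto} goes back to Sierpi\'nski (\cite{Sie}), and Lemma \ref{guess} is proved by Shelah's club guessing argument (\cite{Sh}). The combinatorics of Section \ref{small} is close to the derivation of a higher analogue of $\mho$ by Inamdar and Rinot (\cite{IR}; see also \cite{Fe}). The use of club guessing to refute universality, by finding a pattern which no element of the candidate realizes, is due to Kojman and Shelah (\cite{KoS}). D\v{z}amonja and V\"a\"an\"anen applied it to maps between trees which preserve the heights of meets (\cite{DV}). Weak embeddings need not preserve these heights and need not be injective. The Key Property is what allows a pattern to be recovered from an image anyway. All of the lemmas are proved below.

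\bigskip

\emph{Background and preliminaries:}
For a tree $T$, we write $T_\alpha$ for its level $\alpha$ and $\h(x)$ for the height of a node $x$. If $\alpha\le\h(x)$, then $x\res\alpha$ is the node of height $\alpha$ at or below $x$. A \emph{$\ka$-Aronszajn tree} has height $\ka$, levels of size less than $\ka$, and no chain of size $\ka$. No further normality is assumed. Every $\ka$-Aronszajn tree counts as a wide $\ka$-Aronszajn tree.

If $f:S\to T$ is strictly increasing, then $\h(f(s))\ge\h(s)$ for all $s$, and the map $s\mapsto f(s)\res\h(s)$ is also strictly increasing. \emph{We therefore assume throughout that weak embeddings preserve levels.} Thus $f(s\res\xi)=f(s)\res\xi$ whenever $\xi\le\h(s)$.

The length of a sequence $z$ is $\lh(z)$. We write ${}^{<\la}\la$ and ${}^{\la}\la$ for the sets of sequences in $\la$ of length less than $\la$ and of length $\la$. The products $\la\cdot k$ and $\la\cdot\la$ are ordinal products. Note that $\la^{<\la}=\la$ implies that $\la$ is regular.

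\section{Itineraries Over an Aronszajn Tree}\label{itin}

In this section and the next, $\ka=\mu^+$ is a successor cardinal, $T$ is a $\ka$-Aronszajn tree, and $\rho\le\mu$ is an infinite regular cardinal.

\begin{definition}[Itineraries]
A \emph{path} is a sequence $z$ of length less than $\ka$ such that $z(\xi)\in T_\xi$ for all $\xi<\lh(z)$.
\begin{enumerate}
\item A path $z$ \emph{follows} a node $x\in T$ on the interval $[\alpha,\beta)$ if $\beta\le\lh(z)$, $\beta\le\h(x)$, and $z(\xi)=x\res\xi$ for all $\xi\in[\alpha,\beta)$.
\item A path is a \emph{$\rho$-itinerary} if its domain is the union of fewer than $\rho$ pairwise disjoint intervals, on each of which it follows some node.
\item A path is a \emph{long $\rho$-itinerary} if all of its proper initial segments are $\rho$-itineraries.
\end{enumerate}
\end{definition}

Every initial segment of a $\rho$-itinerary is a $\rho$-itinerary. So the following set is closed under initial segments, and the height of each of its members is its length.

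\begin{definition}
For a set $Z$ of long $\rho$-itineraries, $S(T,\rho,Z)$ is the tree consisting of all $\rho$-itineraries together with the members of $Z$, ordered by end-extension.
\end{definition}

\begin{lemma}\label{aronszajn}
The tree $S(T,\rho,Z)$ has height $\ka$ and has no chain of size $\ka$. If $\mu^{<\rho}=\mu$ and $Z$ has at most $\mu$ members of each length, then it is a $\ka$-Aronszajn tree.
\end{lemma}

\begin{proof}
Any $x\in T_\delta$ gives an itinerary of length $\delta$ which follows $x$ throughout. So the height is $\ka$.

Suppose that there is a chain of size $\ka$, and let $b$ be its union. Then $b\res\delta$ is a $\rho$-itinerary for all $\delta<\ka$. If $\delta$ has cofinality $\rho$, then one of the intervals which witness this has the form $[\alpha_\delta,\delta)$ with $\alpha_\delta<\delta$. By Fodor's lemma there is an $\alpha$ such that $\alpha_\delta=\alpha$ for unboundedly many $\delta$. Then $\{b(\xi):\alpha\le\xi<\ka\}$ is a chain in $T$, which is impossible.

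A $\rho$-itinerary of length $\delta$ is determined by fewer than $\rho$ triples $(\alpha,\beta,x)$ with $\alpha<\beta\le\delta$ and $x\in T_\beta$. There are at most $\mu$ such triples, and hence at most $\mu^{<\rho}$ such itineraries. The last statement follows.
\end{proof}

\section{Consistency and Separation for Weak Embeddings}

Suppose that $S=S(T,\rho,Z)$ is a $\ka$-Aronszajn tree and that $f:S\to T$ is a weak embedding. For $z\in S$ and $\xi<\lh(z)$, both $z(\xi)$ and $f(z\res\xi)$ belong to $T_\xi$. We are interested in how long they can stay equal.

\begin{definition}[Consistency]
Let $z\in S$ and let $\sigma$ be an initial segment of $z$. We say that $\sigma$ and $z$ are \emph{$f$-consistent} if $z(\xi)=f(z\res\xi)$ whenever $\lh(\sigma)\le\xi<\lh(z)$.
\end{definition}

\begin{definition}[Separation]
A limit ordinal $\gamma<\ka$ is \emph{separating for $f$} if no $z\in S$ of length $\gamma$ is $f$-consistent with one of its proper initial segments.
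\end{definition}

\begin{lemma}[Separating Ordinals]\label{club}
There is a club subset of $\ka$ all of whose members are separating for $f$.
\end{lemma}

\begin{proof}
Fix $\sigma\in S$. Suppose that $z$ and $z'$ both extend $\sigma$ and are $f$-consistent with it. If $z\res\xi=z'\res\xi$, where $\lh(\sigma)\le\xi<\min\{\lh(z),\lh(z')\}$, then
$$
z(\xi)=f(z\res\xi)=f(z'\res\xi)=z'(\xi).
$$
By induction, $z$ and $z'$ are comparable. So the extensions of $\sigma$ which are $f$-consistent with it form a chain in $S$, and their lengths are bounded by some $d(\sigma)<\ka$.

The levels of $S$ have size less than $\ka$. So there is a club of limit ordinals $\gamma$ such that $d(\sigma)<\gamma$ for all $\sigma\in S$ of length less than $\gamma$. Every such $\gamma$ is separating.
\end{proof}

\begin{lemma}[Blocking]\label{block}
Let $z\in S$ have length $\delta$ and let $x\in T_\delta$. Suppose that $z$ follows $x$ on $[\alpha,\beta)$ and that $(\alpha,\beta]$ contains an ordinal which is separating for $f$. Then $f(z)\ne x$.
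\end{lemma}

\begin{proof}
Let $\gamma\in(\alpha,\beta]$ be separating. If $f(z)=x$, then for all $\xi\in[\alpha,\gamma)$ we have $f(z\res\xi)=x\res\xi=z(\xi)$. So $z\res\alpha$ and $z\res\gamma$ are $f$-consistent, which is a contradiction.
\end{proof}

\section{Itineraries Over Trees of Height $\omega_1$}

We first illustrate the method at $\omega_1$. This section is not needed for the Main Theorem.

Moore's principle $\mho$ (\cite{Mo}) asserts that there are continuous functions $h_\delta:\delta\to\omega$, for countable limit ordinals $\delta$, with the following property. For every club $E\subseteq\omega_1$ there is a $\delta$ such that $h_\delta$ maps $E\cap\delta$ onto $\omega$.

\begin{thm}
If $\mho$ holds, then there is no universal $\aleph_1$-Aronszajn tree.
\end{thm}

\begin{proof}
Let $T$ be an $\aleph_1$-Aronszajn tree. For each countable limit ordinal $\delta$, enumerate $T_\delta$ as $\{t^\delta_n:n<\omega\}$, allowing repetitions. Define a path $z_\delta$ of length $\delta$ by
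$$
z_\delta(\xi)=t^\delta_{h_\delta(\xi)}\res\xi.
$$
For $\beta<\delta$, the compact space $[0,\beta]$ splits into finitely many intervals on which $h_\delta$ is constant. So $z_\delta$ is a long $\omega$-itinerary. Let $Z$ be the set of all $z_\delta$. By Lemma \ref{aronszajn}, $S=S(T,\omega,Z)$ is an $\aleph_1$-Aronszajn tree.

Suppose that $f:S\to T$ is a weak embedding. Let $E$ be a club of separating ordinals, and choose $\delta$ such that $h_\delta$ maps $E\cap\delta$ onto $\omega$. Write $f(z_\delta)=t^\delta_n$ and choose $\gamma\in E\cap\delta$ with $h_\delta(\gamma)=n$. By continuity, $z_\delta$ follows $t^\delta_n$ on $[\alpha,\gamma)$ for some $\alpha<\gamma$. This contradicts Lemma \ref{block} (Blocking).
\end{proof}

Let $Y$ be a Suslin tree in which every node has at least two immediate successors and has extensions on all higher levels. Write $Y[u]$ for the cone above $u$. The tree $Y$ is \emph{$2$-free} if for all distinct $u$ and $u'$ of the same height, the levelwise product $Y[u]\otimes Y[u']$ is Suslin. As in \cite{KS}, freeness enters through the fact that a dense open subset of a Suslin tree contains all nodes from some level on.

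\begin{thm}
If there is a $2$-free Suslin tree, then there is a wide $\aleph_1$-Aronszajn tree which does not weakly embed into any $\aleph_1$-Aronszajn tree.
\end{thm}

\begin{proof}
Let $Y$ be $2$-free. Fix pairwise eventually different functions $a_\iota:\omega\to\omega$ for $\iota<\omega_1$. For each countable limit ordinal $\delta>\omega$, fix an increasing sequence $\langle\alpha_k:k<\omega\rangle$ cofinal in $\delta$ with $\alpha_0=0$ and $\alpha_1\ge\omega$. Choose nodes $v_{k,n}\in Y_{\alpha_{k+1}}$ so that for each $k>0$, the nodes $v_{k,n}\res\alpha_k$, for $n<\omega$, are pairwise distinct. Let $z_{\delta,\iota}$ be the path over $Y$ of length $\delta$ which follows $v_{k,a_\iota(k)}$ on $[\alpha_k,\alpha_{k+1})$ for every $k$. Let $Z$ be the set of all these paths. The tree $S=S(Y,\omega,Z)$ has size $\aleph_1$, and by Lemma \ref{aronszajn} it is a wide $\aleph_1$-Aronszajn tree.

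Suppose that $f:S\to T$ is a weak embedding, where $T$ is an $\aleph_1$-Aronszajn tree. For an $\omega$-itinerary $\sigma$ of length $\alpha$ and a node $y\in Y$ of height $\beta\ge\alpha$, let $\sigma*y$ be the itinerary of length $\beta$ which extends $\sigma$ and follows $y$ on $[\alpha,\beta)$. Given $\omega$-itineraries $\sigma,\sigma'$ of length $\alpha$ and distinct $u,u'\in Y_\alpha$, consider the open set
$$
D=\{(y,y')\in Y[u]\otimes Y[u']:f(\sigma*y)\ne f(\sigma'*y')\}.
$$
To see that $D$ is dense, let $(y,y')$ be given. There are $y_1,y_2>y$ of the same height with $f(\sigma*y_1)\ne f(\sigma*y_2)$, since otherwise the values of $f(\sigma*\cdot)$ above $y$ would form an uncountable chain in $T$. Extend $y'$ to a node $y''$ of that height. Then $(y_1,y'')$ or $(y_2,y'')$ is in $D$.

So $D$ contains all pairs from some level on. There are countably many quadruples $(\sigma,\sigma',u,u')$ for each $\alpha$. Hence there is a club $E$ such that for all $\gamma\in E$ and all quadruples with $\alpha<\gamma$, the corresponding set $D$ contains every pair on level $\gamma$.

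Let $\delta>\omega$ be a limit point of $E$. As $T_\delta$ is countable, there are $\iota\ne\iota'$ with $f(z_{\delta,\iota})=f(z_{\delta,\iota'})$. Choose $k>0$ such that $a_\iota(k)\ne a_{\iota'}(k)$ and $(\alpha_k,\alpha_{k+1}]$ contains some $\gamma\in E$. Apply the property of $E$ to the restrictions to $\alpha_k$ of $z_{\delta,\iota}$, $z_{\delta,\iota'}$, $v_{k,a_\iota(k)}$, and $v_{k,a_{\iota'}(k)}$. We get $f(z_{\delta,\iota}\res\gamma)\ne f(z_{\delta,\iota'}\res\gamma)$, which is a contradiction.
\end{proof}

\section{Blocking a Whole Level}\label{small}

For the rest of the article, $\la$ is an infinite cardinal, $\mu=\la^+$, $\ka=\la^{++}$, and $T$ is a $\ka$-Aronszajn tree. In this section we treat the case $2^\la=\la^+$, in which a single path can block every node of a level.

\begin{lemma}\label{onto}
Assume that $2^\la=\mu$. Then there are functions $g_\eta:\mu\to\mu$, for $\eta<\la$, such that for every unbounded set $B\subseteq\mu$ there is an $\eta$ with $g_\eta[B]=\mu$.
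\end{lemma}

\begin{proof}
Since $\mu^\la=\mu$, we can list all functions from $\la$ to $\mu$ as $\langle h_j:j<\mu\rangle$. For each $i<\mu$ fix an injection $e_i:i\to\la$. Let $g_\eta(i)=h_j(\eta)$ if $e_i(j)=\eta$, and let $g_\eta(i)=0$ if $\eta$ is not in the range of $e_i$.

Suppose that $B$ is unbounded and that for each $\eta$ there is some $h(\eta)\in\mu\setminus g_\eta[B]$. Fix $j$ with $h=h_j$ and fix $i\in B$ above $j$. For $\eta=e_i(j)$ we have $g_\eta(i)=h(\eta)$, which is a contradiction.
\end{proof}

\begin{thm}\label{caseone}
Assume that $2^\la=\la^+$. Then there is a $\ka$-Aronszajn tree which does not weakly embed into $T$.
\end{thm}

\begin{proof}
Fix functions $g_\eta$ as in Lemma \ref{onto}. For each $\delta<\ka$ of cofinality $\mu$, enumerate $T_\delta$ as $\{t^\delta_j:j<\mu\}$, allowing repetitions. Fix an increasing continuous sequence $\langle\gamma^\delta_i:i<\mu\rangle$ cofinal in $\delta$ with $\gamma^\delta_0=0$. For $\eta<\la$, let $z_{\delta,\eta}$ be the path of length $\delta$ which follows $t^\delta_{g_\eta(i)}$ on $[\gamma^\delta_i,\gamma^\delta_{i+1})$ for every $i<\mu$. This is a long $\mu$-itinerary. Let $Z$ be the set of all these paths. Since $\mu^{<\mu}=\mu$, Lemma \ref{aronszajn} shows that $S=S(T,\mu,Z)$ is a $\ka$-Aronszajn tree.

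Suppose that $f:S\to T$ is a weak embedding, and let $E$ be a club of separating ordinals. Choose $\delta<\ka$ of cofinality $\mu$ which is a limit of members of $E$ of cofinality $\mu$. For limit $i<\mu$, the ordinal $\gamma^\delta_i$ has cofinality less than $\mu$. So each member of $E\cap\delta$ of cofinality $\mu$ lies in an interval $(\gamma^\delta_i,\gamma^\delta_{i+1}]$. Therefore
$$
B=\{i<\mu:E\cap(\gamma^\delta_i,\gamma^\delta_{i+1}]\ne\emptyset\}
$$
is unbounded in $\mu$. Fix $\eta$ with $g_\eta[B]=\mu$. Write $f(z_{\delta,\eta})=t^\delta_j$ and choose $i\in B$ with $g_\eta(i)=j$. Then $z_{\delta,\eta}$ follows $t^\delta_j$ on $[\gamma^\delta_i,\gamma^\delta_{i+1})$. This contradicts Lemma \ref{block} (Blocking).
\end{proof}

\section{The Key Property for Weak Embeddings}

When $2^\la>\la^+$, there are too many $\mu$-itineraries, and we work with $\la$-itineraries instead. Assume in this section and the next that $\la^{<\la}=\la$. It follows that $\mu^{<\la}=\mu$. The reader who is interested only in $\aleph_2$ can take $\la=\omega$, so that ``fewer than $\la$'' means finitely many.

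We need $\la$ many consecutive blocks of levels, each containing $\la$ many separating ordinals.

\begin{definition}[Grids]
A \emph{grid at $\delta$} is an increasing continuous sequence $\langle\gamma_i:i<\la\cdot\la\rangle$ which is cofinal in $\delta$ and has $\gamma_0=0$. It \emph{lies in} a set $D$ if $\gamma_i\in D$ for all $i>0$. Given a grid, we write $\alpha_k=\gamma_{\la\cdot k}$ for $k<\la$, and $\alpha_\la=\delta$.
\end{definition}

\begin{lemma}[Guessing]\label{guess}
There is a set $\mathcal C$ of grids, with at most $\mu$ grids at each $\delta<\ka$, such that for every club $E\subseteq\ka$ some member of $\mathcal C$ lies in $E$.
\end{lemma}

\begin{proof}
Write each $\delta<\ka$ as the union of an increasing sequence $\langle a^\delta_\varepsilon:\varepsilon<\mu\rangle$ of sets of size at most $\la$. Given a club $D\subseteq\ka$, form $\mathcal C(D)$ as follows. For each pair $(\delta,\varepsilon)$ such that some grid at $\delta$ lies in $a^\delta_\varepsilon\cap D$, put one such grid into $\mathcal C(D)$. We claim that $\mathcal C(D)$ is as required for some $D$.

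If not, we can build a decreasing sequence of clubs $\langle D_\xi:\xi<\mu\rangle$, taking intersections at limit stages, such that no member of $\mathcal C(D_\xi)$ lies in $D_{\xi+1}$. Their intersection $D$ is a club. The ordinal $0$, followed by the first $\la\cdot\la$ nonzero members of $D$, forms a grid at some $\delta<\ka$. Since it has size $\la$, this grid lies in $a^\delta_\varepsilon\cap D$ for some $\varepsilon<\mu$.

The sets $a^\delta_\varepsilon\cap D_\xi$, for $\xi<\la^+$, are decreasing and have size at most $\la$. So there is a $\xi$ with $a^\delta_\varepsilon\cap D_\xi=a^\delta_\varepsilon\cap D_{\xi+1}$. Some grid at $\delta$ lies in $a^\delta_\varepsilon\cap D_\xi$, so $\mathcal C(D_\xi)$ contains such a grid. That grid lies in $D_{\xi+1}$, which is a contradiction.
\end{proof}

\begin{definition}[Frames]\label{frame}
A \emph{frame} consists of a grid together with nodes $x_{k,j}\in T_{\alpha_{k+1}}$ for $k,j<\la$, not necessarily distinct.

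Given a frame and a sequence $s$ in $\la$ of length at most $\la$, let $z_s$ be the path of length $\alpha_{\lh(s)}$ such that for each $k<\lh(s)$:
\begin{enumerate}
\item for all $j<s(k)$, $z_s$ follows $x_{k,j}$ on $[\gamma_{\la\cdot k+j},\gamma_{\la\cdot k+j+1})$;
\item $z_s$ follows $x_{k,0}$ on $[\gamma_{\la\cdot k+s(k)},\alpha_{k+1})$.
\end{enumerate}
\end{definition}

As the grid is continuous, the intervals in (1) and (2) partition $\alpha_{\lh(s)}$. Note that $z_s\res\alpha_k=z_{s\res k}$ for all $k\le\lh(s)$. If $\lh(s)<\la$, then $z_s$ is a $\la$-itinerary, because $\la$ is regular. Consequently, if $\lh(s)=\la$, then $z_s$ is a long $\la$-itinerary.

\begin{proposition}[Key Property]\label{key}
Suppose that $S=S(T,\la,Z)$ is a $\ka$-Aronszajn tree and $f:S\to T$ is a weak embedding. Consider a frame whose grid lies in the set of ordinals separating for $f$. Then for all $k,n<\la$ and all $s\in{}^{k}\la$,
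$$
f(z_{s^\frown n})\notin\{x_{k,j}:j<n\}.
$$
\end{proposition}

\begin{proof}
Let $j<n$. The path $z_{s^\frown n}$ has length $\alpha_{k+1}$, which is the height of $x_{k,j}$. It follows $x_{k,j}$ on an interval whose right endpoint is the separating ordinal $\gamma_{\la\cdot k+j+1}$. Now apply Lemma \ref{block} (Blocking).
\end{proof}

The Key Property tells us which nodes the image avoids. We also need the image to be one of the nodes of the frame.

\begin{definition}
Let $f$ be a level preserving map into $T$ which is defined on all $\la$-itineraries. A frame is \emph{closed under $f$} if $f(z_{s^\frown n})\in\{x_{k,j}:j<\la\}$ for all $k,n<\la$ and all $s\in{}^k\la$.
\end{definition}

\begin{lemma}[Closed Frames]\label{closed}
For every grid there is a set of at most $\mu$ frames on that grid such that for every $f$ as above, one of these frames is closed under $f$.
\end{lemma}

\begin{proof}
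The set $X=\bigcup_{k<\la}T_{\alpha_{k+1}}$ has size at most $\mu$. Write it as the union of an increasing continuous sequence $\langle X_\varepsilon:\varepsilon<\mu\rangle$ of sets of size $\la$, where $X_0$ meets every level $T_{\alpha_{k+1}}$. For each $\varepsilon<\mu$, fix a frame on the given grid such that
$$
\{x_{k,j}:j<\la\}=X_\varepsilon\cap T_{\alpha_{k+1}}\quad\text{for all }k<\la.
$$
We show that these frames are as required.

Let $I_\varepsilon$ be the set of paths $z$ with the following two properties. The length of $z$ is $\alpha_{k+1}$ for some $k<\la$. The domain of $z$ is the union of fewer than $\la$ intervals with endpoints on the grid, on each of which $z$ follows a member of $X_\varepsilon$. Then $|I_\varepsilon|\le\la^{<\la}=\la$.

Let $f$ be given. It maps each $I_\varepsilon$ into $X$. So we can choose an increasing sequence $\langle\varepsilon_\zeta:\zeta<\la\rangle$ in $\mu$ such that $f[I_{\varepsilon_\zeta}]\subseteq X_{\varepsilon_{\zeta+1}}$ for all $\zeta$. Let $\varepsilon<\mu$ be its supremum, and consider the frame fixed for $\varepsilon$. Each path $z_{s^\frown n}$ of this frame is defined from fewer than $\la$ members of $X_\varepsilon$. So it belongs to $I_{\varepsilon_\zeta}$ for some $\zeta<\la$, and its image is in $X_\varepsilon\cap T_{\alpha_{k+1}}$, where $k=\lh(s)$.
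\end{proof}

\section{Escaping From a Level}

In a closed frame, a weak embedding induces a function on sequences of ordinals. The next lemma is the combinatorial core of the proof. Note that the set $R$ is chosen before the function $F$.

\begin{lemma}[Escape]\label{escape}
Assume that $\la^{<\la}=\la$ and $2^\la>\mu$. Let $H\subseteq{}^\la\la$ have size at most $\mu$. Then there is a set $R\subseteq{}^\la\la$ of size at most $\mu$ with the following property. Whenever $F:{}^{<\la}\la\times\la\to\la$ satisfies $F(s,n)\ge n$ for all $s$ and $n$, there is an $r\in R$ such that
$$
\langle F(r\res k,r(k)):k<\la\rangle\notin H.
$$
\end{lemma}

\begin{proof}
\underline{Case 1:} There is an $r\in{}^\la\la$ such that for every $h\in H$ there is a $k$ with $h(k)<r(k)$. Let $R=\{r\}$. For any $F$ as above, $F(r\res k,r(k))\ge r(k)$ for all $k$. So the displayed sequence is not in $H$.

\underline{Case 2:} Every member of ${}^\la\la$ is pointwise at most some member of $H$. The set ${}^{<\la}\la$ has size $\la$. So there is a set $\mathcal G$ of at most $\mu$ functions from ${}^{<\la}\la$ to $\la$ such that every function from ${}^{<\la}\la$ to $\la$ is pointwise at most some member of $\mathcal G$.

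Fix $G\in\mathcal G$. For $a\in{}^\la2$, define $r_{G,a}\in{}^\la\la$ by recursion:
$$
r_{G,a}(k)=
\begin{cases}
0 & \text{if } a(k)=0,\\
G(r_{G,a}\res k)+1 & \text{if } a(k)=1.
\end{cases}
$$
Say that $h\in{}^\la\la$ \emph{reveals} $a$ if for all $k<\la$,
$$
h(k)>G(r_{G,a}\res k)\iff a(k)=1.
$$
If $a$ and $a'$ first differ at $k$, then $r_{G,a}\res k=r_{G,a'}\res k$, so no $h$ reveals both. Since $|H|\le\mu<2^\la$, we can choose $a_G\in{}^\la2$ which is not revealed by any member of $H$. Let $R=\{r_{G,a_G}:G\in\mathcal G\}$.

Given $F$, choose $G\in\mathcal G$ such that $F(s,0)\le G(s)$ for all $s$. Let $r=r_{G,a_G}$ and $h(k)=F(r\res k,r(k))$. If $a_G(k)=0$, then $h(k)=F(r\res k,0)\le G(r\res k)$. If $a_G(k)=1$, then $h(k)\ge r(k)>G(r\res k)$. So $h$ reveals $a_G$, and hence $h\notin H$.
\end{proof}

\begin{thm}\label{casetwo}
Assume that $\la^{<\la}=\la$ and $2^\la>\la^+$. Then there is a $\ka$-Aronszajn tree which does not weakly embed into $T$.
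\end{thm}

\begin{proof}
Fix $\mathcal C$ as in Lemma \ref{guess} (Guessing). For each grid in $\mathcal C$, fix a set of frames as in Lemma \ref{closed} (Closed Frames). We call all of these the \emph{selected} frames.

Consider a selected frame $\Phi$ whose grid is at $\delta$. Say that $t\in T_\delta$ is \emph{covered} by $\Phi$ if $t\res\alpha_{k+1}\in\{x_{k,j}:j<\la\}$ for all $k<\la$. For such a node $t$, define $h_t\in{}^\la\la$ by
$$
h_t(k)=\min\{j<\la:x_{k,j}=t\res\alpha_{k+1}\}.
$$
Let $H_\Phi$ be the set of all these functions. Then $|H_\Phi|\le|T_\delta|\le\mu$. Let $R_\Phi$ be obtained from $H_\Phi$ by Lemma \ref{escape} (Escape).

Let $Z$ consist of the paths $z_r$, computed in $\Phi$, for all selected frames $\Phi$ and all $r\in R_\Phi$. For each $\delta$ there are at most $\mu$ grids at $\delta$ in $\mathcal C$, at most $\mu$ selected frames on each grid, and at most $\mu$ sequences $r$ for each frame. So by Lemma \ref{aronszajn}, $S=S(T,\la,Z)$ is a $\ka$-Aronszajn tree.

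Suppose for a contradiction that $f:S\to T$ is a weak embedding. By Lemma \ref{club} (Separating Ordinals) and the choice of $\mathcal C$, some grid in $\mathcal C$ lies in the set of ordinals separating for $f$. Let it be a grid at $\delta$, and let $\Phi$ be a selected frame on it which is closed under $f$. For $k,n<\la$ and $s\in{}^k\la$, define
$$
F(s,n)=\min\{j<\la:x_{k,j}=f(z_{s^\frown n})\}.
$$
This is well-defined because $\Phi$ is closed under $f$. By Proposition \ref{key} (Key Property), $F(s,n)\ge n$. So there is an $r\in R_\Phi$ such that the function $h$ given by $h(k)=F(r\res k,r(k))$ is not in $H_\Phi$.

The path $z_r$ belongs to $S$ and has length $\delta$. Let $t=f(z_r)\in T_\delta$. For all $k<\la$,
$$
t\res\alpha_{k+1}=f(z_r\res\alpha_{k+1})=f(z_{r\res(k+1)}).
$$
Thus $t$ is covered by $\Phi$ and $h_t=h$. So $h\in H_\Phi$, which is a contradiction.
\end{proof}

\section{The Main Result}

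\begin{thm}[Main Theorem]\label{main}
Let $\la$ be an infinite cardinal such that $\la^{<\la}=\la$ or $2^\la=\la^+$, and let $\ka=\la^{++}$. Then for every $\ka$-Aronszajn tree $T$ there is a $\ka$-Aronszajn tree which does not weakly embed into $T$.
\end{thm}

\begin{proof}
If $2^\la=\la^+$, apply Theorem \ref{caseone}. Otherwise $\la^{<\la}=\la$ and $2^\la>\la^+$, and Theorem \ref{casetwo} applies.
\end{proof}

The tree $S$ which we constructed may have maximal nodes, but this is inessential. The nodes of $T$ with $\ka$ many extensions form a $\ka$-Aronszajn tree in which every node has extensions on all higher levels. Placing a copy of that tree above each node of $S$ produces a $\ka$-Aronszajn tree with the same property. It contains $S$, and so it does not weakly embed into $T$.

\begin{corollary}[Small Families]
Under the hypotheses of Theorem \ref{main}, for every family $\{T^\xi:\xi<\ka\}$ of $\ka$-Aronszajn trees there is a $\ka$-Aronszajn tree which does not weakly embed into any $T^\xi$.
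\end{corollary}

\begin{proof}
For each $\xi<\ka$ choose a node of $T^0$ of height $\xi$, and place a new copy of $T^\xi$ above it. Level $\alpha$ of the resulting tree $T$ meets only $T^0$ and the copies with $\xi<\alpha$. A chain in $T$ meets at most one of the new copies. So $T$ is a $\ka$-Aronszajn tree, and each $T^\xi$ weakly embeds into it. Now apply Theorem \ref{main} to $T$.
\end{proof}

Taking $\la=\aleph_0$ in Theorem \ref{main} answers Problem 1, and answers Problem 2 for $\aleph_2$.

\begin{corollary}[$\textsf{ZFC}$]
There is no universal $\aleph_2$-Aronszajn tree, under either weak or injective embeddings. There is no $\aleph_2$-Aronszajn tree into which every wide $\aleph_2$-Aronszajn tree weakly embeds.
\end{corollary}

\begin{corollary}[$\textsf{GCH}$]
For every infinite cardinal $\la$, there is no universal $\la^{++}$-Aronszajn tree.
\end{corollary}

\end{document}
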